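\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Levi-flat hypervarieties with compact leaves]
{A short proof of the algebraicity of Levi-flat hypervarieties with compact leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lebl proved that an irreducible Levi-flat hypervariety of complex projective space with infinitely many compact leaves and local meromorphic first integrals lies in the pullback of a real-algebraic curve by a rational function. We give a short proof that needs neither the extension of foliations nor the Darboux--Jouanolou theorem. The rational function is a monomial in the equations of finitely many leaves, and its exponents are found by linear algebra at finitely many points.
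\end{abstract}

\maketitle

\section{Introduction}

This note gives a direct proof of Lebl's analogue of Chow's theorem for singular Levi-flat hypersurfaces \cite[Theorem 1.1]{L}, using only textbook facts about analytic sets.

A \emph{subvariety} of $\bP^n$ is a closed set locally defined by real-analytic equations. A \emph{hypervariety} is a subvariety $H$ of real dimension $2n-1$, and $H^*$ denotes the set of points where $H$ is locally a real-analytic manifold of that dimension. We call $H$ \emph{Levi-flat} when $H^*$ is foliated by complex hypersurfaces, the \emph{leaves}. A leaf is \emph{compact} when its closure is a complex hypersurface of $\bP^n$, which is then algebraic by Chow's theorem. We call $H$ \emph{irreducible} when every subvariety containing a nonempty open subset of $H^*$ contains $H$. This is how irreducibility is used in \cite[proof of Lemma 5.2]{L}; weaker meanings are treated in \S~\ref{sec:irred}.

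\begin{thm}[Lebl] \label{thm:main}
Suppose that $n \geq 2$ and that an irreducible Levi-flat hypervariety $H \subset \bP^n$ has infinitely many compact leaves. Suppose also that near every point of $\overline{H^*}$ some nonconstant meromorphic function $F$ is constant along the leaves of $H^*$.

Then $H \subset \overline{R^{-1}(S)}$ for some nonconstant rational function $R$ on $\bP^n$ and some real-algebraic set $S \subset \C$ of dimension one. Consequently $H$ lies in an algebraic Levi-flat hypervariety, and is semialgebraic.
\end{thm}

The proof in \cite{L} glues the local foliations, extends the result to $\bP^n$ by a theorem of Lins Neto \cite{LN}, and obtains $R$ from the Darboux--Jouanolou theorem \cite{J}. The curve $S$ comes from a complexification and the Tarski--Seidenberg theorem. Without the functions $F$, the set $H$ need not lie in any algebraic hypervariety \cite{L2}.

The closest later work is by Fern\'andez-P\'erez, Mol and Rosas \cite{FMR}. They assume that all leaves are compact and that the singular set has dimension at most $2n-4$, and they find a pencil by comparing intersection numbers along the branches of a leaf. That argument needs infinitely many leaves of one degree, which the hypotheses of Theorem~\ref{thm:main} do not supply in advance. Sc\'ardua \cite{S} obtains rational first integrals from different hypotheses, on the dicritical singularities.

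We also look at orders of vanishing along a leaf, but we need no bound on degrees. The leaves meet each other along finitely many sets of codimension two. At one point of each, the Noetherian property of the local ring gives linear relations among these orders. It follows that some monomial in the equations of finitely many leaves has no zeros or poles on the other compact leaves, and so is constant on them. This monomial is $R$. The forms $\omega \wedge dP/P$ that enter the argument are Darboux's cofactors, but we use only their germs. To find $S$ we keep the idea of \cite[Lemma 5.2]{L}, which is to push $H$ forward by a finite map at a point of indeterminacy. An explicit product then gives the equation of $S$.

In \S~\ref{sec:basic} we list the standard facts we use. We find $S$ in \S~\ref{sec:pencils}. In \S~\ref{sec:leaves} we find $R$ and prove the theorem. In \cite{L} the word ``semialgebraic'' is justified only by the containment in an algebraic hypervariety. In \S~\ref{sec:irred} we verify it in the literal sense as well, and we examine the role of irreducibility.

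\section{Basic facts} \label{sec:basic}

Besides the Frobenius theorem, we use the following; see for example \cite{C,GR}.

\begin{enumerate}[(i)]
\item \label{f:comp}
The irreducible components of a complex-analytic set form a locally finite family. Two distinct irreducible hypersurfaces of $\bP^n$, $n \geq 2$, meet in a nonempty set of pure dimension $n-2$.
\item \label{f:id}
A subvariety containing a nonempty open subset of a connected real-analytic manifold, or of an irreducible complex-analytic set, contains all of it. A holomorphic function on a domain that vanishes on a piece of real hypersurface is zero.
\item \label{f:noeth}
The ring $\sO_p$ of holomorphic germs at a point $p$ is Noetherian.
\item \label{f:finite}
A holomorphic germ $(\C^n,0) \to (\C^n,0)$ with an isolated zero restricts to a finite branched covering of a polydisc by an arbitrarily small connected neighborhood of $0$. It takes analytic sets to analytic sets of the same dimension.
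\item \label{f:normal}
The normalization $\nu \colon \tilde{L} \to L$ of an irreducible projective variety is a finite map, and $\tilde{L}$ is smooth outside a set of codimension at least two. A rational function of order zero along every prime divisor of $\tilde{L}$ is constant.
\end{enumerate}

We always write a nonconstant rational function as $R = P/Q$, with $P$ and $Q$ coprime homogeneous polynomials of equal degree. The same letters denote these polynomials in an affine chart. The next observation is a form of \cite[Proposition 5.1]{L}.

\begin{prop} \label{prop:pullback}
If a real-algebraic set $S \subsetneq \C$ contains $\R$, then $\overline{R^{-1}(S)}$ is an algebraic Levi-flat hypervariety.
\end{prop}

\begin{proof}
Let $S = \{ s(\lambda,\bar\lambda) = 0 \}$ with $s$ a real polynomial of degree $e$. The bihomogeneous polynomial $|Q|^{2e+2} s(R,\bar{R})$ has zero set $X = R^{-1}(S) \cup \{Q=0\}$. The points where $Q = 0 \neq P$ are dense in $\{Q=0\}$, and arbitrarily near each of them the open map $Q/P$ takes nonzero real values. Thus $X = \overline{R^{-1}(S)}$. This set has dimension $2n-1$, and it is Levi-flat because it is a union of complex hypersurfaces.
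\end{proof}

\section{Hypervarieties and pencils} \label{sec:pencils}

We first show that a hypervariety imposes an algebraic condition on the members of any pencil.

\begin{lemma} \label{lemma:S}
Let $H \subset \bP^n$, $n \geq 2$, be a hypervariety and $P/Q$ a nonconstant rational function. There is a real-algebraic set $S$, with $\R \subset S \subsetneq \C$, that contains every $\lambda$ for which some irreducible component $C$ of $\{P = \lambda Q\}$ lies in $H$.
\end{lemma}

\begin{proof}
Choose a point on each irreducible component of $\{P=Q=0\}$. By \eqref{f:comp}, the set $C \cap \{Q=0\}$ contains one of these components, so $C$ passes through a chosen point $p$. It suffices to find, for each $p$, a nonzero polynomial $c_p(\lambda,\bar\lambda)$ that vanishes whenever $p \in C \subset H$. We may then define $S$ by $(\Im \lambda) \prod_p |c_p|^2 = 0$.

In generic affine coordinates centered at $p$, the map $\varphi = (P,Q,z_3,\ldots,z_n)$ has an isolated zero. Let $\rho(z,\bar{z})$ be a nonzero convergent power series vanishing on $H$ near $p$. By \eqref{f:finite}, $\varphi \colon V \to \Delta$ is a finite branched covering of a polydisc, with $V$ so small that $\rho(z,\bar{w})$ converges for $z,w \in V$ and $\rho(z,\bar z)$ vanishes on $H \cap V$. Counting preimages with multiplicity, put
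\begin{equation*}
\Phi(u,\bar{v}) = \prod_{\varphi(z)=u} \ \prod_{\varphi(w)=v} \rho(z,\bar{w}) .
\end{equation*}
Off the branch locus, $\Phi$ is locally a finite product of holomorphic functions of $(u,\bar{v})$, none identically zero. Hence $\Phi \not\equiv 0$. As $\Phi$ is continuous, it is holomorphic everywhere by Riemann's extension theorem. Clearly $\Phi(u,\bar{u}) = 0$ on $\varphi(H \cap V)$.

Write $u' = (u_2,\ldots,u_n)$ and substitute $u_1 = \lambda u_2$ in the Taylor series:
\begin{equation} \label{eq:subst}
\Phi(\lambda u_2, u', \bar\lambda \bar{u}_2, \bar{u}')
= \sum_{\alpha,\beta} c_{\alpha\beta}(\lambda,\bar\lambda) \, (u')^\alpha (\bar{u}')^\beta .
\end{equation}
Each $c_{\alpha\beta}$ is a polynomial. The substitution takes distinct monomials to distinct monomials, so some $c_{\alpha\beta}$ is nonzero; call it $c_p$. If $p \in C \subset H$, then $\varphi(C \cap V)$ is an analytic subset of dimension $n-1$ of the connected manifold $\{ u_1 = \lambda u_2 \} \cap \Delta$, and hence is all of it. So \eqref{eq:subst} vanishes for all small $u'$, and $c_p(\lambda,\bar\lambda) = 0$.
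\end{proof}

\section{Compact leaves and first integrals} \label{sec:leaves}

The following lemma is the new step. The local forms in it are never glued or extended.

\begin{lemma} \label{lemma:R}
Let $L_0, L_1, \ldots$ be distinct irreducible complex hypersurfaces of $\bP^n$, $n \geq 2$, contained in a compact set $K$. Suppose that each point of $K$ has a neighborhood $U$ with a holomorphic one-form $\omega$ such that $\omega \wedge d\omega = 0$, the set $\{\omega = 0\}$ has codimension at least two, and $\omega$ pulls back to zero on the regular part of every $L_j \cap U$. Then some nonconstant rational function $R$ is equal to a finite constant on each $L_k$ with $k$ large.
\end{lemma}

\begin{proof}
\emph{Step 1: a finite set of points.}
By the Frobenius theorem, at most one $L_j$ passes through a point where $\omega \neq 0$. An irreducible component of $L_j \cap L_k$, $j \neq k$, has dimension $n-2$, so it meets $U$ in a union of irreducible components of $\{\omega = 0\}$. By \eqref{f:comp} and the compactness of $K$, only finitely many varieties occur as components of the sets $L_j \cap L_k$. Let $E$ be a finite set obtained by choosing a point on each.

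\emph{Step 2: the exponents.}
Let $P_j$ be an irreducible equation of $L_j$, of degree $d_j$. For $j \geq 1$ put
\begin{equation*}
R_j = P_j^{d_0} / P_0^{d_j}, \qquad \eta_j = dR_j / R_j .
\end{equation*}
The form $\omega \wedge dP_j$ vanishes at the points of $L_j$, because both factors annihilate its tangent hyperplanes. It is therefore divisible by $P_j$, and so all the forms $\omega \wedge \eta_j$ are holomorphic. By \eqref{f:noeth}, the $\sO_p$-module spanned by their germs at $p$ is spanned by finitely many of them. Hence there is an $r \geq 1$ such that, at every $p \in E$ and for every $j$,
\begin{equation} \label{eq:noeth}
\omega \wedge \Bigl( \eta_j - \sum_{i=1}^r b^p_{ji} \, \eta_i \Bigr) = 0
\qquad \text{for some } b^p_{ji} \in \sO_p .
\end{equation}
Let $N = r |E| + 1$ and
\begin{equation*}
W_p = \Bigl\{ v \in \mathbb{Q}^N \Bigm| v_j = \sum_{i=1}^r b^p_{ji}(p) \, v_i
\ \text{ for } j = 1,\ldots,N \Bigr\} .
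\end{equation*}
A vector in $W_p$ is determined by its first $r$ entries, so $\dim_{\mathbb{Q}} W_p \leq r$. Thus some nonzero $m \in \mathbb{Z}^N$ is orthogonal to $W_p$ for all $p \in E$. Define
\begin{equation*}
R = R_1^{m_1} \cdots R_N^{m_N} .
\end{equation*}
By unique factorization, $R$ is not constant.

\emph{Step 3: residues.}
Let $k > N$, and let $\nu \colon \tilde{L} \to L_k$ be the normalization. Let $D \subset \tilde{L}$ be a prime divisor, and let $v_j$ be the order of $R_j \circ \nu$ along $D$, for $j = 1,\ldots,N$. By \eqref{f:normal}, it is enough to show that $\sum m_j v_j = 0$.

We may assume $v \neq 0$. Then $\nu(D)$ lies in $L_j \cap L_k$ for some $0 \leq j \leq N$, and it is a component of that set since its dimension is $n-2$. So some $x \in D$ maps to a point $p \in E$. Wherever $\omega \neq 0$, the form in parentheses in \eqref{eq:noeth} is a multiple of $\omega$, and so it pulls back to zero on $L_k$. Near $x$ we therefore have
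\begin{equation*}
\nu^* \eta_j = \sum_{i=1}^r (b^p_{ji} \circ \nu) \, \nu^* \eta_i , \qquad j = 1,\ldots,N .
\end{equation*}
At a general point $y \in D$ the variety $\tilde{L}$ is smooth, $D = \{t=0\}$ for a coordinate $t$, and $\nu^* \eta_j - v_j \, dt/t$ is holomorphic. Comparing residues gives $v_j = \sum_i b^p_{ji}(\nu(y)) \, v_i$. Letting $y \to x$, we find $v \in W_p$. Hence $\sum m_j v_j = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K = \overline{H^*}$. On a small ball $U$ about a point of $K$, write $F = f/g$ and remove the common factor from $g\,df - f\,dg$. That is, write $g\,df - f\,dg = h \omega$, where $\{\omega = 0\}$ has codimension at least two. As $\omega$ is proportional to $dF$, it satisfies $\omega \wedge d\omega = 0$. It annihilates the tangent spaces of the leaves wherever $gh \neq 0$, and hence on all of $H^* \cap U$ by continuity.

A compact leaf is a connected complex manifold that contains a dense open subset of its closure. So the closures of distinct compact leaves are distinct irreducible hypersurfaces $L_0, L_1, \ldots$, and Lemma~\ref{lemma:R} applies to them. Let $R = P/Q$ be the resulting function, and let $S$ be given by Lemma~\ref{lemma:S}.

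By compactness, there is a point of $K$ every neighborhood of which meets infinitely many $L_k$. Let $U$ be the ball about this point. The holomorphic form $\omega \wedge (Q\,dP - P\,dQ)$ vanishes at the points of $L_k \cap U$ for all large $k$. By \eqref{f:comp} it vanishes identically, so $R$ is constant along the leaves of $H^* \cap U$.

Take $q \in H^* \cap U$ with $Q(q) \neq 0$, and let $\lambda = R(q)$. The leaf through $q$ contains an open piece of a component of $\{P = \lambda Q\}$. That component lies in $H$ by \eqref{f:id}, and so $\lambda \in S$. Thus $\overline{R^{-1}(S)}$ contains a nonempty open subset of $H^*$. It is an algebraic Levi-flat hypervariety by Proposition~\ref{prop:pullback}, and it contains $H$ by irreducibility. For literal semialgebraicity, see Proposition~\ref{prop:semialg}.
\end{proof}

\begin{remark}
The functions $F$ served only to produce the forms $\omega$. So the same proof gives \cite[Theorem 6.6]{L}, where one assumes only that the Levi foliation extends locally. Taking $K = \bP^n$ in Lemma~\ref{lemma:R} and arguing as in the third paragraph above, we also recover the Darboux--Jouanolou theorem: a codimension one foliation of $\bP^n$ with infinitely many invariant hypersurfaces has a rational first integral.
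\end{remark}

\section{Irreducibility and semialgebraic sets} \label{sec:irred}

This section settles two points about the statement that are not discussed in \cite{L}. We use the basic dimension theory of semianalytic and semialgebraic sets \cite{BM,BCR}. First, irreducibility matters only for the lower dimensional set $H \setminus \overline{H^*}$.

\begin{prop} \label{prop:noirr}
If $H$ satisfies the hypotheses of Theorem~\ref{thm:main} other than irreducibility, then $\overline{H^*} \subset \overline{R^{-1}(S)}$ for the $R$ and $S$ constructed above. Hence $H \subset \overline{R^{-1}(S)}$ whenever no proper subvariety of $H$ contains $H^*$.
\end{prop}

\begin{proof}
Let $K_1$ be the set of points of $K = \overline{H^*}$ near which $R$ is constant along the leaves, and let $K_2 = K \setminus K_1$. If one of the balls $U$ meets $K_1$, then $\omega \wedge dR \equiv 0$ on $U$ by \eqref{f:id}, and $K \cap U \subset K_1$. So $K_1$ and $K_2$ are both compact. The proof above shows that $K_1 \subset \overline{R^{-1}(S)}$, and that $K_1$ meets, hence contains, some $L_k$.

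Suppose $K_2 \neq \emptyset$. Embed the affine variety $\bP^n \setminus L_k$ in some $\C^M$, and let $p \in K_2$ have maximal norm. The pluriharmonic function $\psi(z) = \Re \langle z,p \rangle$ has a strict maximum on $K_2$ at $p$. Take $U$ and $F = f/g$ at $p$, and a smaller ball $B \Subset U$ about $p$. Consider the points $q \in H^* \cap B$ with $g(q) \neq 0$ and $\psi(q) > \sup_{K_2 \cap \partial B} \psi$. They form a nonempty open subset of $H^*$. By \eqref{f:id}, each lies on an irreducible component $C_q \subset H \cap U$ of $\{ f = F(q) g \}$.

There are uncountably many distinct $C_q$, and any two overlap in a set of $(2n-2)$-dimensional measure zero. This measure is $\sigma$-finite on $H \setminus K$, which has dimension at most $2n-2$, and it is positive on every nonempty $C_q \setminus K$. So some $C_q$ lies in $K \cap U \subset K_2$ (compare \cite[\S 7]{L}). This contradicts the maximum principle for $\psi$ on $C_q \cap \overline{B}$.
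\end{proof}

The next fact does not involve Levi-flatness.

\begin{prop} \label{prop:semialg}
Suppose that a hypervariety $H$ lies in an algebraic hypervariety $X$, and that no proper subvariety of $H$ contains $H^*$. Then $H$ is a semialgebraic set.
\end{prop}

\begin{proof}
Take the connected components of the nonsingular locus of $X$ that meet $H^*$. By \eqref{f:id}, the closure of their union is a semialgebraic subset of $H$, and it contains $H^*$. So it suffices to show that every semialgebraic $A \subset H$ lies in a semialgebraic subvariety of $H$. We embed $\bP^n$ real-algebraically in $\R^M$ and use induction on $d = \dim A$, starting from $A = \emptyset$.

Let $Y \subset \C^M$ be the complex Zariski closure of $A$, and $Y^\circ$ its set of regular points of dimension $d$. Then $Y^\circ \cap \R^M$ is a totally real submanifold of $Y^\circ$ of dimension $d$. Let $A_1$ be the closure of the union of its connected components that lie in $H$. By \eqref{f:id}, every semialgebraic subset of $Y \cap H$ has dimension less than $d$ outside $A_1$.

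Cover $A_1$ by finitely many balls $B \subset \C^M$ in which $H$ is the real zero set of a holomorphic function $\rho$. Let $Z_B$ be the set of real points of those $d$-dimensional irreducible components of $Y \cap B$ on which $\rho$ vanishes. These are closures in $B$ of connected components of $Y^\circ \cap B$, so $Z_B$ is semialgebraic. A holomorphic function vanishing on a maximally totally real submanifold vanishes near it, so $A_1 \cap B \subset Z_B \subset Y \cap H$. By induction, some semialgebraic subvariety $H' \subset H$ contains $A \setminus A_1$ and all the $Z_B \setminus A_1$. The set $A_1 \cup H'$ equals $Z_B \cup H'$ in $B$ and equals $H'$ off $A_1$. It is the required subvariety.
\end{proof}

Finally, irreducibility cannot be taken to mean only that $H$ is not a union of two proper subvarieties, for then the theorem is false. The obstruction is a pathology of the kind found by Bruhat and Cartan \cite{BC}.

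\begin{example}
Let $z = x+iy$ and $w = u+iv$ be coordinates on $\C^2 \subset \bP^2$, and let $H_0$ be the closure of $\{y=0\}$. Put $a = x - e^{-u}$ and $b = v - e^{-u^2}$, and use $(a,y,u,b)$ as real coordinates. The set
\begin{equation*}
\{ b = 0, \ y^2 = a^2 (1-a^2-u^2) \}
\end{equation*}
is the union of the curve $\Gamma = \{a=y=b=0\} \subset H_0$ and the compact image $T$ of the unit sphere under $(a,\tau,u) \mapsto (a,a\tau,u,0)$. So $H = H_0 \cup T$ is a Levi-flat hypervariety. Each line $\{z=c\}$, $c \in \R$, meets $T$ in a finite set, and so is the closure of a leaf. The function $1/(z-i)$ is constant along all leaves.

If $H$ is a union of two subvarieties, then one of them, say $A$, contains $T$, by the identity theorem on the sphere. As $T$ contains an arc of $\Gamma$, we get $\Gamma \subset A$. Take an equation of $A$ near the point at infinity where $1/w = z/w = 0$. On $\{y=0\}$ it is a convergent series in $(1/u,x,v)$ that vanishes at $(1/u,e^{-u},e^{-u^2})$ for all large $u$. Comparing rates of decay shows that this series is zero. Hence $H_0 \subset A$, and $A = H$.

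Now suppose that $H \subset \overline{R^{-1}(S)}$ with $R$ nonconstant and $S$ a real-algebraic curve. By the open mapping theorem $R$ is constant on the lines $\{z=c\}$, $c \in \R$, and so it depends on $z$ alone. But $z(T)$ has interior points, and hence so does $S$, a contradiction.
\end{example}

\end{document}
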